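# Travelling waves and the failure of global stability for the planar helical flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the forced 3-D Navier–Stokes equation on a torus near a laminar flow $U_*(y)$ whose shear changes direction with the height. For every such flow and every large Reynolds number $Re$, we construct at least $cRe^2$ three-dimensional travelling waves, at distance $O(Re^{-1/2})$ from $U_*$ in $L^\infty$ and $O(Re^{-1/4})$ in $H^1$. In particular the planar helical flow, which is known to be nonlinearly stable for $\delta>1$, is not globally stable: there are perturbations, of size tending to zero with the viscosity, that never decay. The proof is analytic and uses no symmetry of $U_*$.

## 1. Introduction

On $\mathbb T^3=\{\mathbf x=(x,y,z): x,z\in\mathbb T_{2\pi},\ y\in\mathbb T_{2\pi\delta}\}$, $\delta>0$, we consider
$$\partial_tU-Re^{-1}\Delta U+U\cdot\nabla U+\nabla P=-Re^{-1}U_*'',\qquad \operatorname{div}U=0. \tag{1.1}$$
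Here $U_*=(U_1(y),0,U_3(y))$ is a smooth laminar flow, which is a steady solution. We call it *twisted at* $y_*$ if $U_*'(y_*)$ and $U_*''(y_*)$ are linearly independent. The main example is the planar helical flow
$$U_*=\big(\delta^2\sin(y/\delta),\,0,\,\delta^2\cos(y/\delta)\big), \tag{1.2}$$
which is twisted at every height.

### 1.1. Background and previous works

Many laminar flows are linearly stable at all Reynolds numbers and yet are replaced by other motions under small disturbances. Most mathematical work on this subcritical transition bounds the stable neighbourhood from below. Perturbations of 3-D Couette flow are controlled up to size $Re^{-3/2}$ in [1] and $Re^{-1}$ in [17]. For 3-D Kolmogorov flow, Li, Wei and Zhang [10] obtained $Re^{-7/4}$. Shi and Wang [13] obtained the same size for (1.2) with $\delta>1$, together with decay of all non-zero horizontal modes. These results leave open whether some perturbation fails to decay. For 2-D Kolmogorov flow forced at the largest scale, none does [9, 11].

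In three dimensions, non-laminar equilibria have been computed by Nagata [12] for Couette flow and by van Veen and Goto [14] for Kolmogorov flow. They are explained by a cycle of rolls, streaks and waves [2, 15]. Its formal limit at high Reynolds number is the vortex–wave interaction of Hall and Smith [8]; see also [7, 16]. Such states were found numerically to localize at small scales, where they see only a uniform shear [3, 4, 6]. These works are numerical or formal. We know of no earlier construction of a non-laminar invariant solution for (1.2) in its stable range.

### 1.2. Main problem and result

Write $\langle f\rangle$ for the average in $(x,z)$ and $f_{\neq}=f-\langle f\rangle$.

**Theorem 1.1.** *Let $U_*$ be twisted at $y_*$, and let $I$ be a neighbourhood of $y_*$. There are $C$ and $Re_0$ such that, for every $Re\ge Re_0$, equation (1.1) has at least $C^{-1}Re^2$ smooth travelling waves*
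$$U=U_*(y)+\widetilde U(\mathbf x-\mathbf ct),\qquad \int_{\mathbb T^3}\widetilde U=0,$$
*no two of which are horizontal translates of each other. They satisfy*
$$\|\widetilde U\|_{L^\infty}\le CRe^{-1/2},\qquad C^{-1}Re^{-1/4}\le\|\widetilde U_{\neq}\|_{H^1}\le\|\widetilde U\|_{H^1}\le CRe^{-1/4}.$$
*The velocity $\mathbf c$ is horizontal, and $|\mathbf c-U_*(y_0)|\le CRe^{-1/2}$ for some $y_0\in I$.*

**Corollary 1.2.** *For every $\delta>0$ and all large $Re$, the planar helical flow does not attract all smooth mean-zero solutions. If all mean-zero perturbations of size $c_0Re^{-\beta}$ decay for all large $Re$, then $\beta\ge1/2$ when the size is measured in $L^\infty$, and $\beta\ge1/4$ when it is measured in $H^1$.*

The perturbations have zero mean, so their persistence is not due to conservation of momentum. We do not claim that the exponents are sharp, or that the waves are small in the stronger norm of [13].

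### 1.3. Ideas and sketch of the proof

At the scale $Re^{-1/2}$ the laminar flow is a uniform shear. We first construct a localized steady state of this shear with the scaling of [7, 8]. A wave concentrates in a critical layer, its Reynolds stress drives rolls, the rolls create a streak, and the streak makes the wave neutral.

In general this cycle is fully nonlinear. We make it explicit by taking a single oblique wave whose wavenumber $\eta$ is much smaller than that of the rolls. A streak of amplitude $\eta^{1/2}$ then suffices. We use the streak as the vertical coordinate, in the manner of von Mises and of [1]. The wave is estimated uniformly in the viscosity in a Wiener algebra with a weight on one side of the frequency axis, which plays the role of the radial estimates in [5].

The remaining obstacle is that (1.2) has no centre of symmetry. We can at first solve the equation only up to an artificial force $\lambda\mathbf f$ with $\lambda\in\mathbb R$. Let $\rho$ measure the angle between the rolls and the local shear, and let $\chi$ measure the curvature of the flow across the rolls. We show that $\lambda$ is, to leading order, a non-zero multiple of $\rho\chi$. The twist gives $\chi\neq0$. It also makes $\rho$ change sign when the structure is moved vertically. Hence $\lambda$ vanishes at some height.

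Section 2 introduces the spaces. Section 3 treats the wave, Section 4 the uniform shear, and Section 5 the torus. The explicit computations are in Appendix A.

## 2. Preliminaries

### 2.1. Notations

In Sections 2–4 the viscosity is $\nu$, the variable $y$ ranges over $\mathbb R$, and the laminar flow is $U_\rho=(y,0,\nu\rho y)$. Functions are sums of modes
$$f_{m,n}(y)e^{i(\alpha x+\beta z)},\qquad \alpha=m\alpha_1,\quad\beta=m\beta_1+n,\qquad f_{m,n}=\int\hat f_{m,n}(\xi)e^{i\xi y}d\xi,$$
where
$$|\alpha_1-\eta|+|\beta_1-\eta|\le\eta^2,\qquad|\rho|\le\rho_0\le1. \tag{2.1}$$
The sum over $n$ is the $m$-th *harmonic*, and a *wave* is a sum of harmonics with $m\ne0$. We drop the index $m$ when it is fixed. Put
$$\epsilon=\eta^{1/2},\quad \mu=(\nu/\alpha_1)^{1/3},\quad s=\tfrac54,\quad\kappa=(\alpha^2+\beta^2)^{1/2},\quad K=1+|\alpha|+|n|,\quad\Lambda=K+|\xi|.$$
Note that $\kappa\approx|\alpha|+|n|$.

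We choose first $\rho_0$, then $\eta$, then $\nu$ small. The constants in $\lesssim$ and $O(\cdot)$ are independent of $\eta$ and $\nu$, while $C_\eta$ may depend on $\eta$. We write $o(1)$ for a quantity tending to zero as $\nu\to0$ with $\eta$ fixed. We write $\mathfrak o$ for a quantity with $\lim_{\eta\to0}\limsup_{\nu\to0}|\mathfrak o|=0$. Both are uniform in the remaining variables.

All spaces are complexified, with the harmonics $m>0$ and $m<0$ treated as independent. Expressions involving conjugates stand for their holomorphic extensions from real data. The maps below are then holomorphic, so a bound on a ball also bounds the derivatives on a smaller ball.

### 2.2. Function spaces and product estimates

Let $\|f\|_p=\sum_{m,n}\|\hat f_{m,n}\|_{L^p_\xi}$, with frequency weights acting as multipliers. For a harmonic with $m>0$, set
$$M=(K+\xi_++\nu^{1/3}|\xi|)^s,\qquad\omega=1+(\kappa+|\xi|)^{-1},\qquad\mathcal H=U_\rho\cdot\nabla-\nu\Delta .$$
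For a force $F$, and for a divergence-free field $\mathbf m=(u,v,w)$ with pressure $p$, define
$$\|F\|_{Y^0}=\|\omega MF^1\|_1+\alpha^{-1}\|KM(F^2,F^3)\|_1,$$
$$\|(\mathbf m,p)\|_{X^0}=\|\mathcal H\mathbf m\|_{Y^0}+\|\omega Mv\|_1+\alpha^{-1}\|KM\nabla p\|_1 .$$
The norms $Y$ and $X$ are the sums of these expressions for the field multiplied by $1$, $e^{\theta y}$ and $e^{-\theta y}$. For $m<0$ they are defined by conjugation. For waves we use $\|\cdot\|_{\mathcal X}=\sum_m|m|\,\|\cdot\|_X$, and likewise $\mathcal Y$.

For functions independent of $x$, let
$$|f|_j=\big\|K^s\Lambda^j\big((1+y^2)^{N/2}f\big)\big\|_2 .$$
We use the two choices $(N,\theta)=(1,\theta_0\eta)$ and $(3,2\theta_0\eta)$, where $\theta_0$ is a small absolute constant.

**Lemma 2.1.** *Let $f,g$ be independent of $x$.*

1. *We have $|fg|_0\lesssim|f|_1|g|_0$, and $|fg|_j\lesssim|f|_j|g|_1+|f|_1|g|_j$ for $j\ge1$. On the left, $N$ may be replaced by $2N$.*
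2. *For $i=0,1$, multiplication by $f$ has norm $\lesssim\|K^i\Lambda^sf\|_1\lesssim|f|_{15/8}$ with respect to $\|K^iM\cdot\|_1$. The last bound holds even with $N=0$.*
3. *If $\langle f\rangle(0)=0$, multiplication by $f$ has norm at most $C_\eta|\nabla f|_{7/8}$ on $Y$.*

*Proof.* The first two statements follow from Young's inequality and Cauchy–Schwarz. For the third, Hardy's inequality gives $f=a+b\tanh y+f_1$, with $f_1$ covered by the second statement. The factor $\tanh y$ is a multiplier because $(1\mp\tanh y)e^{\pm\theta y}$ and $\tanh y/\cosh\theta y$ are Schwartz functions. ∎

We shall use the functional
$$J(f)=\int\frac{f(y)\,dy}{(y-i0)^2}=-2\pi\int_0^\infty\xi\hat f(\xi)\,d\xi .$$
A family $f$ in a fixed harmonic is *negligible* if $\|Mf\|_1\le C_\eta$ and each $\hat f_n\to0$ in $L^1_{loc}$ as $\nu\to0$. Since $s>1$, this implies
$$\int_{-T}^\infty(1+|\xi|)|\hat f_n|\,d\xi=o(1)\quad\text{for every }T. \tag{2.2}$$
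Negligibility is preserved under multiplication by functions $b$ with $\|K\Lambda^sb\|_1\le C_\eta$, since their Fourier tails are uniformly small.

## 3. Estimates for the linearized Navier–Stokes equation

### 3.1. The linearized operator around a uniform shear

On a mode with $m>0$ we have $\mathcal H=i\alpha'y-\nu\Delta$, where $\alpha'=\alpha+\nu\rho\beta$. We call the mode *viscous* if $\nu|\beta|>\alpha/2$.

**Lemma 3.1.** *On every mode,*
$$\nu\|M\Lambda^2f\|_1+\nu^{1/3}\alpha^{2/3}\|Mf\|_1\lesssim\|M\mathcal Hf\|_1 .$$
*On non-viscous modes, $\alpha\|Mf\|_\infty+\alpha\|M(yf)\|_1$ obeys the same bound.*

*Proof.* On a non-viscous mode $\alpha'\approx\alpha$, and
$$\hat f(\xi)=\frac1{\alpha'}\int_\xi^\infty e^{-\Theta}\,\widehat{\mathcal Hf}(\xi')\,d\xi',\qquad\Theta=\frac\nu{\alpha'}\int_\xi^{\xi'}(\kappa^2+t^2)\,dt. \tag{3.1}$$
For $\xi<\xi'$ we have $M(\xi)\le M(\xi')(1+\nu^{1/3}(\xi'-\xi)/K)^s$ and $\Theta\gtrsim\nu(\xi'-\xi)^3/K^3$. Therefore
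$$M(\xi)e^{-\Theta/2}\lesssim M(\xi'). \tag{3.2}$$
This gives the supremum bound, and integration in $\xi$ gives the first two bounds. The bound for $yf$ follows from the equation.

On a viscous mode $|\alpha'|\le3\nu|\beta|$. Whatever the sign of $\alpha'$, the exponent in the corresponding kernel is at least $|\xi-\xi'|$, and (3.2) still holds. The case $\alpha'=0$ is immediate. Finally $\nu K^2\ge\nu^{1/3}\alpha^{2/3}$ on these modes. ∎

Let $\mathcal L(\mathbf m,p)=\mathcal H\mathbf m+vU_\rho'+\nabla p$. Its inverse is large on long modes, but only in one direction.

**Proposition 3.2.** *The operator $\mathcal L:X\to Y$ is invertible. There is an absolute $\alpha_0>0$ such that $\|\mathcal L^{-1}\|\lesssim1$ for $\alpha\ge\alpha_0$.*

*For $\alpha<\alpha_0$, let $\ell(F)=p_0(0)$, where $(\mathbf m,p)=\mathcal L^{-1}F$. There is a force $\Psi=\psi(y)e^{i(\alpha x+\beta z)}e_1$ in the mode $n=0$, with $i\psi$ real and even, such that $\ell(\Psi)=1$. Both*
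$$(\mathbf m^0,p^0)=\mathcal L^{-1}\Psi\quad\text{and}\quad\mathcal S:F\mapsto\mathcal L^{-1}(F-\ell(F)\Psi)$$
*have norm $O(1)$. Moreover,*
$$\ell(F)=\frac{i(1+O(\alpha))}{2\kappa^3}J(\alpha F^1_0+\beta F^3_0)+O(\|F\|_Y), \tag{3.3}$$
$$\|M\partial_yp^0\|_1\lesssim\alpha,\qquad\|M\partial_y^2p^0\|_1+|\partial_yp_0^0(0)|\lesssim\alpha^2. \tag{3.4}$$

*Proof.* Put $Q=(\kappa^2+\xi^2)\hat v$. The equation is equivalent to
$$\hat{\mathcal H}Q=\kappa^2\hat F^2-\xi(\alpha\hat F^1+\beta\hat F^3),\quad\Delta p=\operatorname{div}F-2i\alpha'v,\quad\mathcal H\mathbf m=F-\nabla p-vU_\rho'. \tag{3.5}$$
We first work in $X^0$ and $Y^0$.

**Step 1. Modes with $n\ne0$ or $\alpha\ge\alpha_0$.** Here $\kappa\approx K$. On viscous modes, Lemma 3.1 bounds the contribution of the terms containing $v$ in the last two equations by $CK^{-2}\|\mathcal H\mathbf m\|_{Y^0}$, which is absorbed.

On the other modes,
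$$\int_{-\infty}^{\xi'}\frac{M(\xi)e^{-\Theta}}{K^2+\xi^2}\,d\xi\lesssim\frac{M(\xi')}{K+|\xi'|}. \tag{3.6}$$
For $\xi'\le K$ this follows from (3.2). For $\xi'>K$ the integral is at most $CK^{s-1}+C\int_0^{\xi'}(K+\xi)^{s-2}d\xi$, and we use $s>1$. Thus $\|Mv\|_1\lesssim\|F\|_{Y^0}$. The last two equations of (3.5) then bound $\nabla p$ and $\mathcal H\mathbf m$.

**Step 2. The long mode.** Let $n=0$ and $\alpha<\alpha_0$. Step 1 controls $\hat v$ on $|\xi|\ge1$, and (3.1) gives
$$Q(0)=(2\pi\alpha)^{-1}J(\alpha F^1+\beta F^3)+O(\alpha^2\|F\|_{Y^0})=O(\|F\|_{Y^0}). \tag{3.7}$$
If $Q(0)=0$, integration from $0$ gives
$$|Q(\xi)|\lesssim\int_{|\xi'|\le|\xi|}(\alpha+|\xi'|)|\hat F|\,d\xi'\qquad(|\xi|\le1).$$
Hence $\int_{-1}^1\omega|\hat v|\lesssim\int_{-1}^1\omega|\hat F|$, and the bound of Step 1 holds in this case too.

Take $\hat\psi=2ic_\alpha\xi^2e^{-\xi^2}$ with $c_\alpha>0$. Then
$$Q^0=-ic_\alpha\big((1+\xi^2)e^{-\xi^2}+o(1)\big),\qquad M|Q^0|\lesssim c_\alpha,\qquad\|\Psi\|_{Y^0}\approx c_\alpha .$$
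The pressure equation gives $p_0^0(0)=\pi\alpha c_\alpha\kappa^{-3}(1+O(\alpha))$. We choose $c_\alpha\approx\alpha^2$ to make this equal to $1$. Then $M|\hat p^0|\lesssim\alpha^3(\kappa^2+\xi^2)^{-2}$, and $\hat p^0$ is even in the limit $\nu\to0$. This proves (3.4) and the bound for $(\mathbf m^0,p^0)$. Applying the case $Q(0)=0$ to $F-Q(0)\Psi/Q^0(0)$ proves (3.3) and the bound for $\mathcal S$.

**Step 3. Exponential weights.** For smooth compactly supported forces with finitely many modes, the formulas extend to $|\operatorname{Im}\xi|<\kappa$, so the weighted norms are finite. The pair $e^{\pm\theta y}(\mathbf m\mp\theta\partial_x^{-1}v\,e_1,\,p)$ is divergence free and has the same value of $p_0(0)$. It solves the same equation with the weighted force, up to an error of relative size $O(\theta/\eta)$. Also $\|(e^{\pm\theta y}-1)\Psi\|_{Y^0}\lesssim(\theta/\eta)\|\Psi\|_{Y^0}$. These errors are absorbed when $\theta_0$ is small, and we conclude by density. ∎

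Put $\varrho=1+\mu\Lambda$, $M_0=(K+\varrho)^s$ and $\mathbf m^\sharp=(\alpha u,Kv,Kw)$. A wave with $\|(\mathbf m,p)\|_{\mathcal X}\le1$ satisfies
$$\mu\|M_0\varrho^2\mathbf m^\sharp\|_1+\mu^{1/2}\|M_0\varrho\,\mathbf m^\sharp\|_2+\|M_0(y\mathbf m^\sharp)\|_1+\|M_0\varrho^3v\|_1\le C_\eta. \tag{3.8}$$
This follows from Lemma 3.1 and interpolation, using $v_y=-u_x-w_z$ for the last term. On viscous modes we use $\nu K^2\gg1$ and the exponential weight to bound $\hat f$ and $yf$. That weight also allows us to insert any polynomial weight in $y$ in (3.8). For $m=1$ we have, with an absolute constant,
$$\|K^{s+1}w\|_2\lesssim\mu^{-1/2}\|(\mathbf m,p)\|_X. \tag{3.9}$$

### 3.2. The linearized operator around a streak

Let $h=y+\zeta(y,z)$, $\Phi(x,y,z)=(x,h,z)$ and $\mathsf P=D\Phi/h_y$. Define
$$\mathsf a=\begin{pmatrix}h_y&0&0\\0&(1+\zeta_z^2)/h_y&-\zeta_z\\0&-\zeta_z&h_y\end{pmatrix},\qquad B_\zeta(\mathbf m,p)=(\mathsf a-I)\nabla p-\nu(\mathsf a/h_y-I):\nabla^2\mathbf m .$$
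Under $\Phi$ the Laplacian becomes $h_y^{-1}\operatorname{div}\mathsf a\nabla$, and divergence-free fields take the form $\mathsf P\mathbf m$ with $\operatorname{div}\mathbf m=0$. The principal part of the operator linearized at the streak $(y\circ\Phi^{-1})e_1$ is $\mathcal L+B_\zeta$.

We take $\zeta=\epsilon Z+\epsilon^2Z_0(y)$, where $Z=\sum_{n\ne0}Z_ne^{inz}$ and $|\nabla Z|_2+|Z_0'|_2\lesssim1$. Define $r=\sum_{n\neq0} r_ne^{inz}$ and $SZ=\sum_{n\neq0}(S_nZ_n)e^{inz}$ by
$$\hat r_n(\xi)=\frac{-2in^2}{(n^2+\xi^2)^2}\int_\xi^\infty(n^2+t^2)\hat Z_n(t)\,dt, \tag{3.10}$$
$$\Pi_n\phi=-i\int\Big(\xi+\frac{n^2+\xi^2}{n}\arctan\frac\xi n\Big)\hat\phi\,d\xi,\qquad S_n\phi=2\Pi_n\phi+\tfrac53\phi'(0).$$
By Fubini's theorem, $\Pi_nZ_n$ is the $n$-th coefficient of $\operatorname{Re}r(0,z)$. Finally let
$$\mathcal F=J\big(Z_0'+\tfrac12\langle Zr\rangle'\big).$$

**Proposition 3.3.** *We have $\|B_\zeta\|_{X\to Y}\lesssim\epsilon$, uniformly in $m$. For $0<\alpha<\alpha_0$, the pair $(\mathbf m^\zeta,p^\zeta)=(I+\mathcal SB_\zeta)^{-1}(\mathbf m^0,p^0)$ satisfies*
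$$(\mathcal L+B_\zeta)(\mathbf m^\zeta,p^\zeta)=d_m\Psi,\qquad d_m=1-\frac{\mathcal F}{2\sqrt2\,m}+\mathfrak o. \tag{3.11}$$
*For $m=1$ we have $\|w_0^0\|_{L^2}^2\approx\mu^{-1}$ and, in the norm $\sum_nK^{s+1/2}|f_n|$,*
$$\|w_0^0\|_{L^2}^{-2}\int|w^\zeta|^2dy=1+\epsilon\big(SZ+Z_y(0,\cdot)+\mathfrak o\big). \tag{3.12}$$

*Proof.* **Step 1. The bound for $B_\zeta$.** Lemmas 2.1 and 3.1 bound all terms, except for the weight $\omega$ in the viscous term when $n=0$, $\alpha<\alpha_0$ and $|\xi|\le1$. The supremum bound in Lemma 3.1 shows that $\nu\nabla^2\mathbf m$ is negligible, so this last contribution is $o(1)$. The equation in (3.11) now holds with $d_m=1+\ell(B_\zeta(\mathbf m^\zeta,p^\zeta))$.

**Step 2. The first correction.** In $X$ we have $(\mathbf m^\zeta,p^\zeta)=(\mathbf m^0,p^0)+\epsilon(\mathbf m^1,p^1)+O(\epsilon^2)$, where $(\mathbf m^1,p^1)$ has no mode $n=0$. We suppress the factor $e^{im(\alpha_1x+\beta_1z)}$.

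The formula $(f-f(0))/y=\int_0^1f'(ty)\,dt$ gives $\|M((f-f(0))/y)\|_1\le\|Mf'\|_1$. By (3.4) and the decay of $\nabla\zeta$, we may therefore replace $\nabla p^0$ by $i\alpha(1,0,1)$ in products with $\nabla\zeta$, with relative error $O(\alpha)$. Thus, in $Y^0$,
$$\mathcal L(\mathbf m^1,p^1)=-i\alpha(0,-Z_z,Z_y)-2\nu Z_y\partial_y^2\mathbf m^0+O(\alpha). \tag{3.13}$$
By (3.1), (3.5) and (2.2), a negligible force produces a negligible $\nabla p$. For the first term of (3.13), formula (3.1) converges locally to its value at $\nu=0$. Hence
$$\nabla p^1=i\alpha\nabla\partial_z^{-1}r+O(\alpha^2)+\text{negligible}. \tag{3.14}$$

**Step 3. The dispersion relation.** Consider the mode $n=0$ of $B_\zeta(\mathbf m^\zeta,p^\zeta)$. Up to negligible terms and $O(\alpha\epsilon^2(\alpha+\epsilon))$, its first and third components are
$$i\alpha\epsilon^2Z_0'\quad\text{and}\quad i\alpha\epsilon^2\big(Z_0'+\langle Zr\rangle'\big).$$
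Now (3.3), (2.2) and $\kappa=\sqrt2\,m\eta(1+O(\eta))$ give (3.11).

**Step 4. The energy of the wave.** Let $m=1$ and $\xi=-t/\mu$. We have $\mathcal Hw^0=-i\beta p^0+o(1)$. Since $\xi\hat p_n^1$ is bounded in $L^1$, (3.14) also determines $\hat p_n^1$ in $L^1$. For fixed $n$, up to $O(\alpha^2)$ in $\|\cdot\|_1$,
$$\mathcal Hw^1_n=-i\alpha(r_n+Z_n')-2\nu Z_n'\partial_y^2w_0^0 .$$
By (3.1), as $\nu\to0$ and up to $O(\eta)$,
$$i\hat w_0^0\to\mathbf 1_{t>0}\,e^{-t^3/3},\qquad i\hat w_n^1\to\mathbf 1_{t>0}\,e^{-t^3/3}\Big(r_n(0)+\big(1+\tfrac23t^3\big)Z_n'(0)\Big).$$
These functions are bounded in $L^\infty\cap L^1(t^2dt)$, so we can pass to the limit in their products. Moreover $\int_0^\infty t^3e^{-2t^3/3}dt=\frac12\int_0^\infty e^{-2t^3/3}dt$. The $n$-th coefficient of the first-order term is therefore $2\Pi_nZ_n+\frac83Z_n'(0)$. Estimate (3.9) controls the higher-order terms. It also makes the large values of $n$ contribute uniformly little in (3.12). ∎

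Formula (3.12) is the linearization of the critical-layer stress derived formally in [7, 8].

## 4. Steady states in a uniform shear

### 4.1. The equations for rolls, streaks and waves

We seek a steady velocity $\mathbf u$ and pressure $P$ of the form
$$\mathbf u\circ\Phi=(y+g)e_1+\nu\big(\mathbf V+\mathsf W(h)e_3\big)+A\mathsf P\mathbf m,\qquad P\circ\Phi=\nu^2q+Ap. \tag{4.1}$$
Here $\mathsf W(y)=\rho y-c$, and $g$, $q$, $\mathbf V=(0,V,W)$ are independent of $x$. The pair $(\mathbf m,p)$ is a wave. Its amplitude is
$$A=\nu\sqrt{\tau/2}\,/\,\|w^0_{1,0}\|_{L^2}\approx\nu\mu^{1/2},$$
and $\tau,c$ are unknown numbers. We normalize by
$$\langle g\rangle(0)=\langle W\rangle(0)=\langle\zeta\rangle(0)=0,\qquad p_{\pm1,0}(0)=1,\qquad\operatorname{Im}S_1Z_1=0. \tag{4.2}$$

Put
$$\mathbf j=\mathsf P^{-1}(\mathbf V+\mathsf W(h)e_3),\qquad \mathcal D=\operatorname{div}\mathsf a\nabla-\mathbf j\cdot\nabla .$$
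Let $\mathsf T$ be the $x$-average of $\nu^{-2}A^2\mathbf m\otimes\mathbf m$, and let $T_i$ be the $i$-th row of $\mathsf P\mathsf T$. The $x$-averaged equations hold if
$$\mathcal Dy=0,\quad\operatorname{div}\mathbf j=0,\quad\mathcal DV=\operatorname{div}(q\mathsf P^{-1}e_2+T_2),\quad\mathcal DW=\rho h_yV+\operatorname{div}(q\mathsf P^{-1}e_3+T_3), \tag{4.3}$$
$$\mathcal Dg=\nu\operatorname{div}T_1. \tag{4.4}$$
We impose these on the modes $n\ne0$. For the horizontal means we impose their integrated forms:
$$\begin{gathered}\langle\mathsf a_{22}\rangle=1,\qquad\langle V\rangle=\langle\zeta_zW\rangle,\qquad\langle(\mathsf a\nabla V)_2-j_2V-q-T_{22}\rangle=0,\\ \langle(\mathsf a\nabla W)_2-j_2(W+\rho\zeta)+\zeta_zq-T_{32}\rangle=0,\qquad\langle(\mathsf a\nabla g)_2-j_2g-\nu T_{12}\rangle=0.\end{gathered} \tag{4.5}$$

We multiply the wave equation by $(A\mathsf P)^{-1}$ and add an artificial force, with $\Psi$ taken in the harmonic $m=1$ and $\lambda$ a further unknown:
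$$(\mathcal L+B_\zeta)(\mathbf m,p)=\mathcal N+\lambda(i\Psi-i\overline\Psi). \tag{4.6}$$
Up to factors analytic in $\nabla\zeta$, the remainder $\mathcal N$ consists of the following terms:

- (a) $\nu b\nabla\mathbf m$, where $b$ is one of $\nabla^2\zeta,\ \mathbf V,\ \zeta,\ y\zeta_z,\ c$;
- (b) $\nu b\,\mathbf m$, where $b$ is one of $1,\ \nabla\mathbf V,\ \nabla^3\zeta,\ y\nabla^2\zeta$, or $\nabla^2\zeta$ times a coefficient from (a);
- (c) $g\partial_x\mathbf m$ and $(\mathbf m\cdot\nabla g)e_1$;
- (d) the wave part of $A\mathsf P^{-1}\big(\mathbf m\cdot\nabla(\mathsf P\mathbf m)\big)$.

Since $\mathsf P$ is block diagonal, (a) and (b) do not put $u$ into the equations for $v$ and $w$.

Write $\mathsf R=(\zeta,V,W,q)=\epsilon\mathsf R_1+\epsilon^2\mathsf R_0(y)$ with $\langle\mathsf R_1\rangle=0$, and set
$$[\mathsf R]_j=|\nabla\zeta|_{j+2}+|V|_{j+1}+|\nabla W|_j+|q|_j,\qquad\|\mathsf R\|_\nu=[\mathsf R]_0+\mu^{7/4}[\mathsf R]_2 .$$
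The linear part of (4.3) is
$$(-\Delta+\mathsf W\partial_z)\zeta=V,\qquad(-\Delta+\mathsf W\partial_z)\mathbf V+\mathsf W'Ve_3+\nabla q=f,\qquad\operatorname{div}\mathbf V=0. \tag{4.7}$$
For small $\rho,c$ and $\langle f\rangle=0$, it has a unique solution with
$$[\mathsf R]_j\lesssim|f|_{j-1},\qquad j=0,2. \tag{4.8}$$
Indeed, $\rho y\partial_z$ is skew, so the energy estimate is coercive on the modes $n\ne0$. Differentiation produces only $\rho\partial_z$. Polynomial weights are handled by putting a slowly varying weight on the stream function in the test field. The pressure solves $\Delta q=\operatorname{div}f-2\rho V_z$. A source in the first equation is allowed in $|\cdot|_{j+1}$. A non-zero divergence is allowed in $|\cdot|_j$ with weight $N+1$, by subtracting a gradient.

Let $\mathcal K_{\mathsf W}Z$ be the solution of (4.7) with
$$f=-\big(Z_{zz}(0,z)e_2+\partial_z(SZ)e_3\big)\delta_0(y), \tag{4.9}$$
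where $\delta_0$ is the Dirac mass. On the mode $n$ this operator has rank two. Its norm there, from $|\nabla Z|_2$ to $[\cdot]_0$, is $O(1/|n|)$, because
$$|nZ_n(0)|+|S_nZ_n|\lesssim|n|^{-3/2}\|\Lambda^3\hat Z_n\|_{L^2}.$$
Hence it is compact.

### 4.2. The estimates of nonlinear terms

**Proposition 4.1.** *Let $\Xi=(\mathsf R_1,\mathsf R_0,\tau,c,\lambda)$ stay in a set bounded in $\|\cdot\|_\nu$, with $c$ small, $|\tau-\frac{48}{13}|\le1$, and $\mathcal F,\overline{\mathcal F}$ within $\frac12$ of $2\sqrt2$. Then $g$ and the wave can be eliminated holomorphically. The system (4.2)–(4.6) becomes*
$$\mathsf R_1=\tau e^{\mu\Delta}\mathcal K_{\mathsf W}Z+\mathfrak o,\quad\mathsf R_0=\mathcal Q(\mathsf R_1,c)+\mathfrak o,\quad\mathcal F=2\sqrt2(1-i\lambda)+\mathfrak o,\quad\operatorname{Im}S_1Z_1=0, \tag{4.10}$$
*with errors measured in $\|\cdot\|_\nu$. The map $\mathcal Q$ is quadratic in $\mathsf R_1$ and bounded in both $[\cdot]_0$ and $\|\cdot\|_\nu$. Its first component is given by $Z_0'=\langle|\nabla Z|^2\rangle$.*

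*Proof.* **Step 1. The Reynolds stress.** Let the wave have norm at most $C_\eta$. Use $A^2/\nu^2\approx\mu$ and (3.8), placing one factor in $\|\cdot\|_1$ and the other in $\|\cdot\|_2$. For $j=0,2$ we get
$$\begin{gathered}|\mathsf T|_j\le C_\eta\mu^{-1/2-j},\qquad|\mathsf T_{22}|_j+|\mathsf T_{23}|_j\le C_\eta\mu^{1/2-j},\\|K\mathsf T_{33}|_1\le C_\eta\mu^{-3/2},\qquad|Ky\mathsf T_{33}|_0\le C_\eta\mu^{1/2}.\end{gathered} \tag{4.11}$$
Let $\mathsf t(z)=\int\mathsf T_{33}\,dy$. By Hardy's inequality, $\mathsf T_{33}=\mathsf t\delta_0+\partial_yE$ with $|KE|_0=o(1)$. Consequently
$$(\operatorname{div}T_2,\operatorname{div}T_3)=\partial_z\Big(\frac{(\zeta_z,1)}{h_y}\Big|_{y=0}\mathsf t\Big)\delta_0+o(1)\quad\text{in }|\cdot|_{-1}. \tag{4.12}$$
The left side is bounded by $C_\eta\mu^{-3/2}$ in $|\cdot|_1$.

Equation (4.4), with its mean condition, is an $O(\epsilon)$ perturbation of the scalar equation in (4.7). A Neumann series, Lemma 2.1 and (4.11) give a unique $g$, with
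$$|\nabla g|_j\le C_\eta\mu^{5/2-j},\qquad0\le j\le2. \tag{4.13}$$

**Step 2. The remainder $\mathcal N$.** In this step we omit factors $C_\eta$. By Lemma 3.1, the $\mathcal Y$ norms of $\mathbf m$, $\partial_x\mathbf m$ and $\nabla\mathbf m$ are at most $\mu^{-1}$, $\mu^{-3/2}$ and $\mu^{-2}$.

By Lemma 2.1 and interpolation, the coefficients in (a) have multiplier norm at most $\mu^{-7/8}$, and those in (b) at most $\mu^{-7/4}$. These terms are therefore bounded by $\mu^{1/8}$ and $\mu^{1/4}$. By (4.13), the terms $g\partial_x\mathbf m$, $wg_z$ and $vg_y$ in (c) are bounded by $\mu^{13/8-3/2}$, $\mu^{13/8-1}$ and $\mu^{1/2}$.

For (d) we use $M\le\mu^{-s}\varrho^s$. On waves, the weights $\varrho^sK$ and $\varrho^s|\alpha|$ are submultiplicative up to $C_\eta$. Estimate (3.8) gives
$$\|\varrho^sK(u,w)\|_1+\|\varrho^sK\mathbf m^\sharp\|_1\le\mu^{-1},\qquad\|\varrho^sKv\|_1\le1,\qquad\|\varrho^s\partial_y\mathbf m^\sharp\|_1\le\mu^{-2}.$$
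Also $\|\varrho^sK\nabla^2\zeta\|_1\le1$. So (d) is bounded by $A\mu^{-2-s}\le\mu^{1/4}$. Altogether, $\|\mathcal N\|_{\mathcal Y}=o(1)$.

**Step 3. The wave.** For $\alpha\ge\alpha_0$, a Neumann series inverts $\mathcal L+B_\zeta$. For $\alpha<\alpha_0$, put $\mathcal S_\zeta=(I+\mathcal SB_\zeta)^{-1}\mathcal S$. Then
$$(\mathcal L+B_\zeta)\mathcal S_\zeta F=F-\ell(F-B_\zeta\mathcal S_\zeta F)\Psi .$$
For $m\ge2$, (3.11) gives $|d_m|\ge1/4$. So $\mathcal L+B_\zeta$ has an inverse bounded by $C_\eta$ on all these harmonics.

For $m=1$, equation (4.6) and its normalization are equivalent to
$$(\mathbf m,p)_1=(\mathbf m^\zeta,p^\zeta)+\mathcal S_\zeta\mathcal N_1,\qquad d_1-\ell(\mathcal N_1-B_\zeta\mathcal S_\zeta\mathcal N_1)=i\lambda .$$
The same holds for $m<0$. Leave the scalar equations aside. We obtain a holomorphic fixed-point map for the difference between the wave and $(\mathbf m^\zeta,p^\zeta)$ plus its conjugate. It sends the unit ball of $\mathcal X$ into a ball of radius $o(1)$, so it is a contraction on the half ball. The scalar equation becomes the third equation of (4.10).

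**Step 4. The rolls.** By (3.12) and Step 3, $\mathsf t=\tau(1+\epsilon(SZ+Z_y(0,\cdot)+\mathfrak o))$. Thus (4.12) equals $-\epsilon\tau(f+\mathfrak o)$, with $f$ as in (4.9).

The other nonlinear terms of (4.3) contribute $O(\epsilon^2)$ in $\|\cdot\|_\nu$, by Lemma 2.1 and (4.8). Here the terms containing a factor $y$, and those in the divergence equation, have two decaying factors. This supplies the additional weight that they need.

The stress and $e^{\mu\Delta}\mathcal K_{\mathsf W}Z$ both contribute $o(1)$ to $\mu^{7/4}[\cdot]_2$. By compactness, $(e^{\mu\Delta}-I)\mathcal K_{\mathsf W}\to0$ in $[\cdot]_0$. This gives the first equation of (4.10). The second follows by expanding the first four conditions of (4.5), in which the stresses are $o(1)$ by (4.11). ∎

### 4.3. Existence and the response to a change of profile

The *limit system* is (4.10) with $e^{\mu\Delta}$ and the errors removed. We call a field *odd* if $\mathbf u(-\mathbf x)=-\mathbf u(\mathbf x)$, and *even* if $\mathbf u(-\mathbf x)=\mathbf u(\mathbf x)$. Both systems are invariant under the reflection
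$$\mathbf u(\mathbf x)\mapsto-\mathbf u(-\mathbf x),\qquad(c,\lambda)\mapsto-(c,\lambda). \tag{4.14}$$
The following lemma is proved in Appendix A.

**Lemma 4.2.** *For small $\rho_0$ and $|\rho|\le\rho_0$, the limit system has a real solution $\Xi_\rho$, continuous in $\rho$ and invariant under (4.14). Its linearization is invertible in $[\cdot]_0$, and the mode $n=1$ of $V$ is non-zero. If $\mathsf W$ is replaced by $\mathsf W+\chi y^2$, the first-order change of $\lambda$ is $\gamma(\rho)\chi$, where*
$$\gamma(-\rho_0)<0<\gamma(\rho_0).$$

**Proposition 4.3.** *Let $\varepsilon>0$. Fix $\eta$ small and then $\nu_1$ small. For all parameters satisfying (2.1) and $\nu_1\le\nu\le2\nu_1$, there are a smooth odd steady solution $\mathbf u^*$ of the unforced Navier–Stokes equation and an even field $\mathbf f$, with $\langle\mathbf f\rangle=0$, having the following properties.*

1. *The fields $\mathbf v^*=\mathbf u^*_{\ne}$ and $\mathbf f$ depend continuously on the parameters. They decay exponentially in $y$ with all derivatives, uniformly in the parameters. The mode $(0,1)$ and the harmonic $m=1$ of $\mathbf v^*$ are non-zero, and*
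$$\langle\mathbf u^*\rangle=U_\rho+\nu^{-1}\int_0^y\langle v_2^*\,(v_1^*,0,v_3^*)\rangle .$$
2. *Let $\mathbf b=\mathbf b_1y+\nu\mathbf d\,y^2$, with $\mathbf b_1,\mathbf d$ horizontal. Let $\mathbf h$ be divergence free, with $\mathbf h_{\ne}\in H^1$, $\langle h_2\rangle=0$ and $\langle\mathbf h\rangle'\in L^2$. Suppose that, with a horizontally periodic pressure,*
$$\mathbf u^*\cdot\nabla(\mathbf h+\mathbf b)+(\mathbf h+\mathbf b)\cdot\nabla\mathbf u^*-\nu\Delta\mathbf h+\nabla\dot P=\dot\lambda\mathbf f. \tag{4.15}$$
*Then $|\dot\lambda-\gamma(\rho)\,\mathbf d\cdot e_3|\le\varepsilon|\mathbf d|$. If $\mathbf b=0$, then $\mathbf h$ is a linear combination of $\partial_x\mathbf u^*$, $\partial_y\mathbf u^*$ and $\partial_z\mathbf u^*$.*

*Proof.* **Step 1. Existence.** First remove only the errors from (4.10). By compactness and Lemma 4.2, this system has a non-degenerate solution tending to $\Xi_\rho$ in $[\cdot]_0$. We have $\|e^{\mu\Delta}\mathsf R\|_\nu\lesssim[\mathsf R]_0$, and $\mathcal Q$ is bounded in $\|\cdot\|_\nu$. So this solution and the inverse of its linearization are also bounded in $\|\cdot\|_\nu$.

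The contraction principle now gives a locally unique solution of (4.10), with a uniformly invertible linearization. It lies within $\mathfrak o$ of $\Xi_\rho$ in $[\cdot]_0$. By uniqueness it is real, it is the same for both choices of $(N,\theta)$, and it is invariant under (4.14). Hence $c=\lambda=0$, and (4.1) defines $\mathbf u^*$. We put $\mathbf f\circ\Phi=A\mathsf P(i\Psi-i\overline\Psi)$.

The non-vanishing follows from Lemma 4.2 and (3.12). For continuity, use $\mathcal L(\mathbf m,p)\in\mathcal Y$ as the wave unknown. The spaces are then fixed, and the contractions depend pointwise continuously on the parameters. So do their fixed points.

**Step 2. Regularity and decay.** Constants in this step may depend on $\nu_1$. Linearize at $U_\rho$ plus a constant horizontal velocity. On fields with zero horizontal mean, the inverse gains two derivatives in the Sobolev spaces with weight $e^{ay}$, $|a|\le\eta/2$. This follows from the scalar energy estimates for $\Delta v$ and the vertical vorticity, since $\kappa\ge\eta$.

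Now $\mathbf v^*\in H^1\cap L^\infty$, and the averaged equation gives the formula for $\langle\mathbf u^*\rangle$. Bootstrapping yields $\mathbf v^*\in H^j$ for all $j$. Next cut off to $\pm y>R$ and correct the divergence. For large $R$, the equation is a small perturbation of the linear one, with a compactly supported source. Its Neumann series converges with and without the weight, which proves exponential decay. The same argument applies to (4.15). Thus all derivatives of $\mathbf h_{\ne}$ and $\langle\mathbf h\rangle'$ are $O(e^{-\eta|y|/4})$.

**Step 3. The linear response.** The even part of $\mathbf h$ solves (4.15) with $\mathbf b_1=0$ and the same $\dot\lambda$. So it suffices to treat $\mathbf b_1=0$.

We express $\mathbf h$ as a variation of the unknowns in (4.1). The function $U_0=y\circ\Phi^{-1}$ is determined by the linear advection–diffusion equation $\mathcal Dy=0$. Solving the linearization of that equation, as for (4.4), gives $\dot U_0$ and $\dot\zeta=-h_y\dot U_0\circ\Phi$. The other variations follow from (4.1). After subtracting a translation of $\mathbf u^*$, they satisfy the linearization of (4.2). By Step 2 they belong to our spaces with $(N,\theta)=(1,\theta_0\eta)$. If $\mathbf b=0$ they vanish, because the linearized system is invertible.

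For general $\mathbf d$, we use the bounds for $\mathbf u^*$ with $(N,\theta)=(3,2\theta_0\eta)$ to absorb the factor $y^2$. The term $\mathbf b$ then acts as follows.

- In the wave equation it adds terms of types (a) and (b), which are $o(1)|\mathbf d|$.
- Its spanwise component changes $\mathsf W$ by $(\mathbf d\cdot e_3)y^2$ in the averaged equations, and leaves $\langle\mathsf a_{22}\rangle=1$ unchanged.
- Its streamwise component adds a term of size $\nu|\mathbf d|$ to (4.4), which respects (4.13).

So $\dot\Xi$ is $O(|\mathbf d|)$ in $\|\cdot\|_\nu$. Up to $\mathfrak o|\mathbf d|$, it solves the linearized limit system with $\chi=\mathbf d\cdot e_3$. The means of $V,W,q$ do not enter the other equations of that system. Hence $\dot\lambda=\gamma(\rho)\,\mathbf d\cdot e_3+\mathfrak o|\mathbf d|$. ∎

## 5. Travelling waves near a twisted flow

*Proof of Theorem 1.1.*

**Step 1. Rescaling.** Take a height $y_0$ and horizontal wavevectors $l^1,l^2\in\mathbb Z^2$, and put $L=|l^2|$. Choose orthonormal horizontal axes with $e_3=l^2/L$ and $\sigma=e_1\cdot U_*'(y_0)>0$. Pass to the frame moving with $U_*(y_0)$, and measure lengths in units $1/L$ and velocities in units $\sigma/L$. The parameters become
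$$\nu=\frac{L^2}{\sigma Re},\qquad\rho=\frac{Re}{L^2}\,e_3\cdot U_*'(y_0),\qquad(\alpha_1,\beta_1)=\frac{(l^1\cdot e_1,\ l^1\cdot e_3)}{L}. \tag{5.1}$$
The laminar flow has period $2\pi\delta L$ in $y$ and equals
$$U_L(y)=\frac L\sigma\big(U_*(y_0+y/L)-U_*(y_0)\big)=U_\rho+\frac{y^2}{2\sigma L}U_*''(y_0)+O(|y|^3L^{-2}).$$

Let $e_1^*$ be the direction of $U_*'(y_*)$, and let $e_3^*$ be a horizontal unit vector perpendicular to it. The twist means that $e_3^*\cdot U_*''(y_*)\ne0$. Fix
$$\varepsilon<\frac{|e_3^*\cdot U_*''(y_*)|}{4|U_*''(y_*)|}\min_\pm|\gamma(\pm\rho_0)|, \tag{5.2}$$
and then fix $\eta$ and $\nu_1$ by Proposition 4.3. Put $L_*^2=\frac32\nu_1|U_*'(y_*)|Re$. We consider all pairs with
$$|l^2-L_*e_3^*|+|l^1-\eta L_*(e_1^*+e_3^*)|\le\nu_1^2L_*. \tag{5.3}$$
For large $Re$ there are at least $C^{-1}Re^2$ of them.

By (5.1), $|d\rho/dy_0|\approx\nu_1^{-1}$. If $\nu_1$ is small, each pair therefore has an interval $I'\subset I$, within $O(\nu_1)$ of $y_*$, on which $\rho$ runs through $[-\rho_0,\rho_0]$. On $I'$ the other parameters stay in the range of Proposition 4.3. From now on, constants may depend on $\eta$ and $\nu_1$, but not on $Re$.

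**Step 2. An extended system.** Let $H_L$ be the space of divergence-free $H^1$ fields on the rescaled period cell with zero horizontal mean. For $\mathbf v\in H_L$, define a periodic function $\mathcal M(\mathbf v)$ by
$$\nu\mathcal M'=\langle v_2(v_1,0,v_3)\rangle-\text{its average in }y,\qquad\mathcal M(0)=0 .$$
This quadratic map is bounded from $H_L$ to $W^{1,\infty}$, uniformly in $L$. Put $\mathbf B=U_L+\mathcal M(\mathbf v)-\mathbf c$, with $\mathbf c$ horizontal.

Obtain $\mathbf v^a\in H_L$ by cutting off the vector potential of $\mathbf v^*$ at $|y|\approx\delta L$, and cut off $\mathbf f$ in the same region. We solve for $(\mathbf v,\mathbf c,\lambda)$ the system
$$\begin{gathered}\mathbf B\cdot\nabla\mathbf v+v_2\mathbf B'+(\mathbf v\cdot\nabla\mathbf v)_{\ne}-\nu\Delta\mathbf v=\lambda\mathbf f\quad\text{in }H_L',\\ \int(\mathbf v-\mathbf v^a)\cdot\partial_i\mathbf v^a=0,\qquad i=1,2,3.\end{gathered} \tag{5.4}$$
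If $\lambda=0$, then $\mathbf B+\mathbf v$ is a steady solution of the rescaled equation (1.1) in a moving frame.

The residual of $(\mathbf v^a,0,0)$ is
$$L^{-1}(\mathbf b\cdot\nabla\mathbf v^a+v_2^a\mathbf b')+O(L^{-2}),\qquad\mathbf b=\mathbf b_1y+\frac{y^2}{2\sigma}U_*''(y_0). \tag{5.5}$$
Here $\mathbf b_1$ is bounded and comes from the average subtracted in $\mathcal M'$.

**Step 3. Uniform invertibility.** We claim that the linearization of (5.4) at $(\mathbf v^a,0,0)$ has a uniformly bounded inverse for large $L$. It is Fredholm of index zero, so an a priori estimate suffices.

If the estimate fails, there are $L_k\to\infty$ and unit vectors $(\mathbf h_k,\dot{\mathbf c}_k,\dot\lambda_k)$ whose images tend to zero. We may assume that the parameters converge. A weak limit, together with its mean flow, solves (4.15) with $\mathbf b=0$. So it is a translation, and $\dot\lambda=0$. The fields $\partial_i\mathbf v^*$ are linearly independent by Proposition 4.3(1), and the orthogonality conditions force the limit to vanish.

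Hence $\dot{\mathbf c}_k\to0$, $\dot\lambda_k\to0$, and $\mathbf h_k\to0$ in $L^2_{loc}$. By the decay of $\mathbf v^a$,
$$\mathbf B_k\cdot\nabla\mathbf h_k+h_{k,2}\mathbf B_k'-\nu\Delta\mathbf h_k\to0\quad\text{in }H'_{L_k}. \tag{5.6}$$
Here $\mathbf B_k'$ is bounded. Also $\mathbf B_k''$ is $O(1/L_k)$ plus a uniformly decaying function, so $\mathbf B_k''h_{k,2}\to0$ in $L^2$. On each fixed horizontal mode, eliminating the pressure therefore gives
$$(\mathbf B_k\cdot\nabla-\nu\Delta)\Delta h_{k,2}\to0\quad\text{in }H^{-2}_y .$$
On that mode, $(-\mathbf B_k\cdot\nabla-\nu\Delta)^{-1}$ is uniformly bounded from $L^2$ to $H^2$. This follows from the energy estimates for the equation and for its derivative, which involve only $\|\mathbf B_k'\|_{L^\infty}$.

By duality, each mode of $h_{k,2}$ tends to zero in $L^2$. The $H^1$ bound controls the high modes, so $h_{k,2}\to0$ in $L^2$. Testing (5.6) with $\mathbf h_k$ now gives $\mathbf h_k\to0$ in $H^1$, a contradiction.

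**Step 4. Removing the artificial force.** The nonlinear terms of (5.4) are uniformly bounded polynomials. By Step 3 and (5.5), the system has a locally unique solution with
$$\|\mathbf v-\mathbf v^a\|_{H^1}+|\mathbf c|+|\lambda|\le C/L .$$
For fixed $Re,l^1,l^2$, it depends continuously on $y_0\in I'$.

Along any sequence $Re\to\infty$, a weak limit of $L(\mathbf v-\mathbf v^a,\mathbf c,\lambda)$ gives a solution of (4.15) with $\mathbf b$ as in (5.5). Hence, for all large $Re$,
$$\big|2\sigma\nu L\lambda-\gamma(\rho)\,e_3\cdot U_*''(y_0)\big|\le2\varepsilon|U_*''(y_0)|,$$
uniformly in $y_0\in I'$ and in the pair $(l^1,l^2)$. By (5.2) and Lemma 4.2, $\lambda$ has opposite signs at the two ends of $I'$. Thus $\lambda=0$ for some $y_0\in I'$. We obtain a travelling wave, which is smooth by elliptic regularity.

**Step 5. Size and number of the waves.** For a horizontal derivative $\partial$, the energy identity gives
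$$\nu\|\nabla\partial\mathbf v\|_{L^2}^2\le C\|\partial\mathbf v\|_{L^2}^2+\|\nabla\mathbf v\|_{L^2}\|\partial\mathbf v\|_{L^4}^2\le C+C\|\nabla\partial\mathbf v\|_{L^2}^{3/2}.$$
So $\nabla\partial\mathbf v$ is bounded in $L^2$. Summing the one-dimensional Sobolev inequality over the horizontal modes gives $\|\mathbf v\|_{L^\infty}\le C$. The norms $\|\mathcal M\|_{L^\infty}$ and $\|\mathcal M'\|_{L^2}$ are also bounded.

The vertical mean is zero, and a bounded horizontal Galilean shift removes the mean of $\mathcal M$. Undoing the scaling, with $L\approx Re^{1/2}$, gives all the bounds of the theorem.

The horizontal Fourier support of the wave contains $l^2$ and some $l^1+nl^2$, so it generates $\mathbb Zl^1+\mathbb Zl^2$. Different pairs satisfying (5.3) generate different lattices, since an integer matrix close to the identity is the identity. Hence no two of the waves are horizontal translates. ∎

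Corollary 1.2 follows by taking $\widetilde U$ as the initial perturbation.

## Appendix A. The limit system

*Proof of Lemma 4.2.* Let $D=1-\partial_y^2$ and $G_j=D^{-j}\delta_0$. The Fourier transform gives
$$yG_j=-2jG_{j+1}',\qquad yG_j'=(2j-1)G_j-2jG_{j+1},\qquad G_j''(0)=-\frac{G_j(0)}{2j-3},$$
$$\big(G_2(0),\dots,G_8(0)\big)=\Big(\tfrac14,\ \tfrac3{16},\ \tfrac5{32},\ \tfrac{35}{256},\ \tfrac{63}{512},\ \tfrac{231}{2048},\ \tfrac{429}{4096}\Big).$$
For $n=1$ and $j\ge3$, formula (3.10) sends $G_j'$ to $G_j/(j-2)$. So $\Pi_1G_j'=G_j(0)/(j-2)$, and
$$(S_1G_3',\dots,S_1G_6')=\Big(\tfrac{13}{48},\ \tfrac5{48},\ \tfrac{15}{256},\ \tfrac{119}{3072}\Big).$$
The functionals $S_n$ and $\Pi_n$ vanish on even functions.

**Step 1. The rolls.** If $\mathsf W=0$, eliminating $V,W,q$ from (4.7) and (4.9) gives
$$(n^2-\partial_y^2)^3Z_n=\tau\big(n^4Z_n(0)\delta_0+n^2(S_nZ_n)\delta_0'\big).$$
The non-zero eigenvalues of the map $Z\mapsto\zeta$ defined by $\mathcal K_0$ are therefore $13/(48|n|)$ on odd profiles and $3/(16|n|)$ on even profiles. At $\tau=48/13$, the only solutions have $n=\pm1$ and profile $G_3'$.

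For general $\mathsf W$, write $Z=t(\phi e^{iz}+\overline\phi e^{-iz})$ with $t>0$ and $\tau S_1\phi=1$. Then
$$(D+i\mathsf W)\phi=V,\qquad(D+i\mathsf W)DV+i\mathsf W''V=\delta_0'+\tau\phi(0)\delta_0. \tag{A.1}$$
At $\rho=0$ we get $\phi=G_3'+2icG_4'+O(c^2)$, and so $S_1\phi=\frac{13}{48}+\frac{5i}{24}c+O(c^2)$. Thus $\tau S_1\phi=1$ determines the real pair $(\tau,c)$ non-degenerately.

**Step 2. The amplitude.** Let $\mathcal B(\phi_1,\phi_2)=J((\phi_1r)')$, where $r$ is obtained from $\phi_2$ by (3.10) with $n=1$. The substitution $\xi=\tan\vartheta$ gives
$$\mathcal B(\phi_1,\phi_2)=-4\pi\iint\widehat{D\phi_1}(a)\widehat{D\phi_2}(b)\int_0^{(\arctan a+\arctan b)_+}\sin^2\vartheta\,d\vartheta\,da\,db. \tag{A.2}$$
So $\mathcal B$ is symmetric, and
$$\mathcal F/t^2=2J(|\phi'|^2+|\phi|^2)+\mathcal B(\overline\phi,\phi).$$

Take $\phi=G_3'$, so that $r=G_3=\frac1{16}(3+3|y|+y^2)e^{-|y|}$. For even $f$ we have $J(f)=2\int_0^\infty f'(y)\,dy/y$. Hence
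$$J(\phi'^2+\phi^2)=\tfrac1{256}J\big((1+2|y|+2y^4)e^{-2|y|}\big)=-\tfrac3{256},$$
$$\mathcal B(\phi,\phi)=2J(\phi r/y)=\tfrac1{64}\int_0^\infty(4+5y+2y^2)e^{-2y}dy=\tfrac{15}{256}.$$
Therefore $\mathcal F=\frac9{256}t^2>0$. The equation $\mathcal F=2\sqrt2(1-i\lambda)$ determines $t>0$ and $\lambda=0$ non-degenerately.

The operator $\mathcal K_{\mathsf W}$ is norm continuous in $\rho$, because it has finite rank on each mode and uniformly small tails. The implicit function theorem gives $\Xi_\rho$, and uniqueness gives its invariance under (4.14).

**Step 3. The effect of the twist.** For real $f$ we have $\operatorname{Im}J(f)=\pi f'(0)$. For $\mathcal B(\overline\phi,\phi)$, subtracting the conjugate removes the positive part in (A.2), after which the variables separate. This gives
$$\operatorname{Im}\mathcal B(\overline\phi,\phi)=2\pi\operatorname{Re}\big[\overline{\phi''(0)}\,\Pi_1\phi-\overline{\phi(0)}\,(\Pi_1\phi+2\phi'(0))\big],$$
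and hence
$$\operatorname{Im}\mathcal F/t^2=2\pi\operatorname{Re}\big[\overline{\phi''(0)}\,(2\phi'(0)+\Pi_1\phi)-\overline{\phi(0)}\,\Pi_1\phi\big]. \tag{A.3}$$

Let $\mathsf W=\rho y+\chi y^2-c$. The weighted estimates (4.8), with a larger $N$, justify differentiating (A.1) in the parameters. Modulo $\rho^2$ and $\chi^2$, parity gives $\tau=48/13$, $c=c_1\chi$ and
$$\phi=G_3'+i\rho\phi^1+i\chi\phi^2-\rho\chi\phi^3,$$
with the same expansion for $V$. The functions $\phi^1,\phi^3$ are real and even, and $\phi^2$ is real and odd.

At order $\rho$,
$$D^2V^1=-yG_1'+\tau\phi^1(0)\delta_0,\qquad D\phi^1=V^1-yG_3'.$$
This gives
$$V^1=\tfrac{15}8G_2-G_3+2G_4,\qquad\phi^1=\tfrac{15}8G_3-6G_4+8G_5 .$$

At order $\chi$,
$$D^2V^2=-(y^2-c_1)G_1'-2G_2',\qquad D\phi^2=V^2-(y^2-c_1)G_3'.$$
This gives
$$V^2=c_1G_3'-8G_5',\qquad\phi^2=2c_1G_4'+30G_5'-56G_6'.$$
The condition $S_1\phi^2=0$ yields $c_1=79/40$.

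At order $\rho\chi$,
$$D^2V^3=-yDV^2-(y^2-c_1)DV^1-2V^1+\tau\phi^3(0)\delta_0,\qquad D\phi^3=V^3-y\phi^2-(y^2-c_1)\phi^1 .$$
This gives
$$\phi^3=\tau\phi^3(0)G_3+c_1\big(\tfrac{15}4G_4-24G_5+30G_6\big)+\tfrac{345}4G_5-825G_6+2436G_7-1792G_8 .$$

The values needed in (A.3) are
$$(\phi^1,\partial_y^2\phi^1)(0)=\tfrac1{128}(65,-11),\qquad(\phi^3,\partial_y^2\phi^3)(0)=-\tfrac1{8192}(18057,\,4533),$$
$$(G_3''(0),\Pi_1G_3')=\big(-\tfrac1{16},\tfrac3{16}\big),\qquad(\partial_y\phi^2(0),\Pi_1\phi^2)=\big(\tfrac9{160},-\tfrac3{64}\big).$$
Modulo $\rho^2$ and $\chi^2$, we obtain
$$\operatorname{Im}\mathcal F/t^2=2\pi\rho\chi\Big(\frac{93}{5120}-\frac{24819}{65536}\Big).$$
The bracket is negative. Since $\lambda=-\operatorname{Im}\mathcal F/\operatorname{Re}\mathcal F$, it follows that $\gamma(0)=0$ and $\gamma'(0)>0$. Taking $\rho_0$ small finishes the proof. ∎
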